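\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\Pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title[Caustics of hyperbolic singularities]{Complements of caustics of the real $J_\mu$ and other hyperbolic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the local components of the complement of the caustic for all real singularities $J_\mu$, $\mu\ge11$, and for the $J_{10}$ singularities with modulus near an end of its range. For all real hyperbolic singularities $xyz\pm x^p\pm y^q\pm z^r$, these components are described by explicit generators and relations.
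\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Morse perturbations of simple real singularities were classified up to isotopy by V.~Sedykh and V.~Vassiliev \cite{sed,sede,Vsing}, and those of parabolic singularities by Vassiliev \cite{Vx9,Vp8,V}. The main theorem of \cite{V} gives 59 and 56 classes for the two real families of type $J_{10}$. Its proof uses a computer enumeration.

We extend this classification to the whole series $J_{r+4}$, with normal form $x^3\pm x^2y^2+\alpha y^r$. The number of classes is a cubic quasipolynomial in $r$ (Theorem \ref{thJ}). It equals 55 for $J_{11}$, 69 or 72 for $J_{12}$, and 89 for $J_{13}$. The case $r=6$ also gives new information. Isotopies in \cite{V} may change the modulus, whereas an individual $J_{10}$ singularity with small $|\alpha|$ has only 40 or 43 local classes. In \S\,\ref{back} we deduce the numbers 59 and 56 from this case. No computer is used.

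More generally, Theorem \ref{thT} solves the problem for every hyperbolic singularity $T_{p,q,r}$ whose three axes are real. The remaining real forms, which exist only when two exponents coincide, are not treated.

The proof splits a perturbation into a central part and critical points lying far along the axes, in the spirit of Viro's patchworking \cite{viro}. Central parts are studied by moving critical values, a method going back to Lyashko, Looijenga \cite{Lo} and Jaworski \cite{Jaw}. The idea of restricting a function to a curve through its extrema is taken from \cite[\S\S\,5.2, 6.2]{V}. The closest earlier work on real hyperbolic singularities known to us is \cite{Vx10}, which concerns discriminants.

\subsection{Main objects and definitions}
A {\em polynomial of type} $\n=(n_1,n_2,n_3)$, $n_i\ge1$, is a real polynomial
\begin{equation}\label{F}
F=x_1x_2x_3+\sum_{i=1}^3p_i(x_i),\qquad p_i=\sum_{j=1}^{n_i}p_{ij}x_i^j,\qquad a_i:=p_{in_i}\ne0.
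\end{equation}
Additive constants are allowed when convenient. The {\em signs} of $F$ are those of the $a_i$. We call $F$ {\em Morse} if its real critical points are nondegenerate. Put $\chi=\sum1/n_i-1$, $\mu=\sum n_i-1$, and
$$A=\prod|a_i|^{1/n_i},\quad \varrho_i=\max_{j<n_i}\Big|\frac{p_{ij}}{a_i}\Big|^{\frac1{n_i-j}},\quad U=\max_i|a_i|\varrho_i^{n_i},\quad\Delta=AU^{-\chi},$$
with $\varrho_i=0$ if $n_i=1$. The {\em dilations} $F\mapsto F(t_1x_1,t_2x_2,t_3x_3)/t_1t_2t_3$, $t_i>0$, preserve $\Delta$.

If $\chi<0$, a dilation makes all $|a_i|=1$. The inequality $\Delta<\varepsilon$ then defines a small neighborhood of the hyperbolic singularity $x_1x_2x_3+\sum a_ix_i^{n_i}$. In this case we count only the $\mu$ critical points near the origin. The only type with $\chi=0$ that we consider is $(2,3,6)$.

\begin{definition}\rm
A type is {\em affine} if $\chi>0$. A {\em class} of an affine type is a component of the set of Morse polynomials of this type. For $\chi\le0$, a class is a component of the set of Morse polynomials with $\Delta<\varepsilon$.
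\end{definition}

By semialgebraic triviality \cite{H}, the classes do not depend on small $\varepsilon$. For $\chi\le0$ they are the local components of the complement of the caustic in the versal deformation (\ref{F}), see \cite{AVGZ}. For $\chi=0$ this holds at any singularity with $A$ small enough.

The {\em symmetries} are generated by permutations of variables, sign changes of two variables, and the map $F\mapsto-F(-x_1,x_2,x_3)$, which replaces the Morse index $i$ by $3-i$.

If $n_1=1$, the critical points of $F$ are those of the Laurent polynomial $p_3(y)+p_2(-a_1/y)$. If $n_1=2$, we may assume that $p_1=-x_1^2/4+ax_1$, and they are those of
\begin{equation}\label{f}
f(x,y)=(xy+a)^2+p(x)+q(y),\qquad p=p_2,\quad q=p_3.
\end{equation}
Both reductions lower the Morse index by one. For types $(2,2,s)$ and $(2,3,s)$, the words minimum, saddle and maximum refer to $f$. We take $p$ monic when it is cubic. The type $(2,3,r)$, $r\ge6$, gives $J_{r+4}$.

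\subsection{Affine types}\label{aff}
Up to order, these are $(1,j,s)$, $(2,2,s)$, and $(2,3,s)$ with $s\le5$. We use two known facts about an affine $F$.
\begin{itemize}
\item It is convenient and Newton nondegenerate, so $|\nabla F|$ is bounded away from zero outside a compact set \cite{B}.
\item Its Jacobian algebra has the basis $1$, $x_i^j$ $(0<j<n_i)$, $\theta=x_1x_2x_3$ \cite[\S\,2.1]{IST}. Hence (\ref{F}) is a versal deformation of all its critical points simultaneously.
\end{itemize}
These critical points are simple. This is clear for $n_1=1$. For type $(2,2,s)$, a point of corank two has $f_{xxx}=0\ne f_{xxy}$. For type $(2,3,s)$ we have $f_{xxx}\ne0$ and $\mu\le9$. Recall also that the map from the miniversal deformation of a simple singularity to the collections of critical values is finite and proper \cite{Lo}.

\section{Invariants of isotopy classes}

\subsection{Passport}
Let $2c$ be the number of non-real critical points. A class with $c=0$ is {\em totally real}. The {\em passport} of (\ref{f}) is the pair $(k,l)$ of the numbers of its minima and maxima. Let $\eta=(\eta_-,\eta_+)$ be the signs of $q$ at $-\infty$ and $+\infty$, and let $\nu$ be the number of minuses in $\eta$.

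\subsection{Words and cores}\label{words}
A {\em word} is a monomial $w$ in commuting letters $L_i,R_i,C_i$, $i=1,2,3$. Given $w$, choose real polynomials $\Pi_i$ with simple roots and $\Pi_i(0)=1$, having one negative root for each $L_i$, one positive root for each $R_i$, and one non-real pair for each $C_i$. Take a polynomial in a class $g$ of affine type $\m$, and define the {\em standard polynomials} $F_t$ of $(w,g)$ by the substitution
$$p_i'(x_i)\mapsto p_i'(x_i)\,\Pi_i(t^{1/m_i}x_i),\qquad 0<t\ll1.$$
Each $R_i$ reverses the sign of $a_i$. We will see that each letter $L_i$ or $R_i$ adds a real critical point far along the $i$th axis. Its index is 1 at a minimum of the new $p_i$, and 2 at a maximum.

On pairs $(w,g)$ with $w\ne1$, consider the equivalence generated by $(ww',g)\sim(w,w'g)$, where the class $w'g$ defined below is affine.

\begin{proposition}\label{glue}
{\rm a)} The $F_t$ lie in a class $wg$ depending only on $w$ and $g$. If $w'g$ is affine, then $w(w'g)=(ww')g$.

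{\rm b)} Every class on which $\inf\Delta=0$ has the form $wg$ with $w\ne1$.

{\rm c)} For each type there is $\varepsilon>0$ with the following property. If standard polynomials of two pairs are joined by Morse polynomials with $\Delta<\varepsilon$, then the pairs are equivalent.
\end{proposition}

This is proved in \S\,\ref{sglue}.

\begin{definition}\rm
A {\em core} is an affine class not of the form $wg$, $w\ne1$. An {\em expression} of a class is its presentation as $wg$ with $g$ a core.
\end{definition}

By Proposition \ref{glue}, every class has an expression. Each choice of signs in type $(1,1,1)$ gives one core. We denote it by $\mathsf r$ if $a_1a_2a_3<0$, when its two critical points are real, of indices 1 and 2. Otherwise they are non-real and we write $\mathsf n$.

Computing the index of $\nabla f$ on words applied to these cores, we find that $f$ has $k+l+\nu$ saddles if $\deg p=3$, and $k+l+\nu-\operatorname{sgn}a_2$ saddles if $\deg p=2$.

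For an expression $w\mathsf n$ with $c=1$, let $\iota$ be the parity of the number of its letters $L_1,L_2,L_3$ of index 1. For an expression $wC_i\mathsf r$ with $c=1$, define $\iota$ as that of $wL_iR_i\mathsf n$.

\section{Enumeration of isotopy classes}

The involution $f\mapsto-f(-x,y)$ allows us to fix the sign of $x^2y^2$.

\begin{theorem}\label{thJ}
Let $\alpha\ne0$. Suppose that $r\ge7$, or that $r=6$ and $|\alpha|$ is small enough. Put $h=(r+4-\nu)/2$, where $\nu$ is taken for $q=\alpha y^r$. The number of local components of the complement of the caustic of $x^3+x^2y^2+\alpha y^r$ is
$$\binom h3+3h^2-\begin{cases}14h-25,&\nu=0\quad(r\text{ even},\ \alpha>0),\\ 9h-15,&\nu=1\quad(r\text{ odd}),\\ 4h-7,&\nu=2\quad(r\text{ even},\ \alpha<0).\end{cases}$$
The numbers of components with passport $(k,l)$, where $c=h-k-l\ge0$, are
$$\begin{array}{|c|c|c|c|}\hline
l&c=0&c=1&c\ge2\\ \hline
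0&3r&2&1\\
1&d&1&1\\
2&d&1&e+2k+\nu\\
3&d+d'&d+d'+2k+\nu&d+d'+2k+\nu\\
4&d+2k+\nu&d+2k+\nu&d+2k+\nu\\
\ge5&d&d&d\\ \hline
\end{array}$$
Here $d'=\max(0,k+\nu-1)$. For $c=0$ we put $d=\max(0,k+\nu-2)$. For $c\ge1$ we put $d=k$, except that $d=0$ if $(\nu,k,c)=(0,1,1)$. Finally, $e=0$ if $k=0$ and $\nu<2$, and $e=1$ otherwise.
\end{theorem}

\begin{theorem}\label{thT}
{\rm 1.} Up to symmetries, the cores are the following, one for each admissible choice of signs. The cores $\mathsf d_l^\eta$ and $\mathsf e_l^\eta$ have passport $(0,l)$.
$$\begin{array}{|c|c|c|c|}\hline
\text{Core}&\text{Type}&\text{Restrictions}&c\\ \hline
\mathsf r,\ \mathsf n&(1,1,1)&&0,\ 1\\
\mathsf o&(1,2,2)&a_2a_3<0&2\\
\mathsf d_l^\eta&(2,2,2l+2-\nu)&a_2<0,\ l\ge1&2-\nu\\
\mathsf e_1^\eta&(2,3,4-\nu)&&3-\nu\\
\mathsf e_l^{--}&(2,3,4)&l=2,3&3-l\\
\mathsf e_l^\eta&(2,3,5)&l=2,3,4&4-l\\ \hline
\end{array}$$

{\rm 2.} A totally real class has a unique expression. Two expressions with $c\ge1$, of the same affine type and signs, define the same class if and only if the following data agree:
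\begin{itemize}
\item for type $(1,j,s)$, the numbers of real critical points with $y<0$ and with $y>0$;
\item for type $(2,2,s)$ with $a_2<0$, the number $l$ and the numbers $k_-,k_+$ of minima with $y<0$ and with $y>0$;
\item for type $(2,2,s)$ with $a_2>0$ and type $(2,3,s)$, the passport, and also $\iota$ if $c=1$ and $l=0$.
\end{itemize}

{\rm 3.} For $\chi\le0$, two expressions define the same class if and only if they are connected by {\em moves} $ww_1g_1\leftrightarrow ww_2g_2$, where $w_1g_1=w_2g_2$ is an equality from part~2.
\end{theorem}

Part 3 follows from part 2 and Proposition \ref{glue}. Part 1 is proved in \S\,\ref{scores}, and the rest in \S\,\ref{srel}.

\section{Proof of Proposition \ref{glue}}\label{sglue}

We write $\asymp$ for equality up to factors bounded above and away from zero.

\subsection{Charts}
Let $G$ be a polynomial, possibly not Morse, of an affine type $\m\le\n$, $\m\ne\n$. Consider the polynomials $F$ close to $G$ with $\deg p_i\le n_i$. For large $|x_1|$, the equations $\partial_2F=\partial_3F=0$ have a unique solution with $|x_2|,|x_3|\le1$, and it is $O(1/x_1)$. Substituting it into $F$ gives a function $\varphi_1=p_1(x_1)+O(1/x_1)$.

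By the preparation theorem, $v^{n_1-1}\varphi_1'(1/v)$ is near $v=0$ a unit times a monic polynomial $W_1(v)$ of degree $n_1-m_1$. The coefficients of $W_1$ and the numbers $p_{1j}$, $j>m_1$, are related by an invertible triangular matrix. Define $W_2,W_3$ in the same way.

By versality, there is a smooth local retraction $\rho$ onto the polynomials of type $\m$ such that $F$ is equivalent to $\rho(F)$, up to constants, near the critical points of $G$. Thus $(\rho,W_1,W_2,W_3)$ are local coordinates. A product neighborhood of $G$, in which the roots of the $W_i$ range over a small disc, is called a {\em chart}.

A polynomial $F$ of type $\n$ in the chart has $\mu(\m)$ {\em central} critical points close to those of $G$. It also has {\em far} critical points $x_i=\xi$, where $W_i(1/\xi)=0$. The index of a far point is one more than its index for $\varphi_i$. If $n_i>m_i$, the triangular relation gives
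\begin{equation}\label{est}
|a_i|\asymp\prod|\xi|^{-1},\qquad\varrho_i\asymp\max|\xi|.
\end{equation}
These are all the $\mu(\n)$ points that we count. For $\chi<0$ and small $\Delta$ this follows from the dilation invariant estimate $a_ix_i^{n_i}=O(U)$, which holds at each of them.

The {\em symbol} of a Morse $F$ is the pair $(w,g)$, where $w$ describes the roots of the $W_i$ and $g$ is the class of $\rho(F)$.

\begin{lemma}\label{symb}
Statement {\rm a)} holds. A polynomial with symbol $(w,g)$ belongs to $wg$, provided that $\Delta$ is small enough when $\chi\le0$.
\end{lemma}

\Pf The $F_t$ constructed from $G\in g$ lie in a chart of $G$ and have symbol $(w,g)$. By (\ref{est}), $\Delta(F_t)\asymp t^{\chi(\m)}\to0$. This is uniform along compact paths of choices of $G$ and $\Pi_i$, so $wg$ is well defined.

Now deform a polynomial $F$ with symbol $(w,g)$, keeping $\rho(F)$ fixed. For each $i$, move the $\xi$ radially outwards, keeping their order and $\max|\xi|$, until their moduli are almost equal. Next stretch these collections until the numbers $\max|\xi|^{m_i}$ are equal. Finally stretch all of them by $t^{-1/m_i}$, $t\to0$. For $\chi\le0$, (\ref{est}) shows that $\Delta=O(\Delta(F))$ throughout. A bounded change of the rescaled roots and a small change of $\rho$ now lead to a standard polynomial constructed from $\rho(F)$.

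Applying the standard construction twice gives a polynomial with symbol $(ww',g)$. This proves $w(w'g)=(ww')g$. \eop

\subsection{Compactness}
\begin{lemma}\label{newton}
Morse polynomials of type $\n$ with $\Delta<1$ can be normalized continuously by dilations so that every normalized sequence with $\Delta\to0$ is bounded, and all its limit points have affine types $\m\ne\n$.
\end{lemma}

\Pf Put $X_i(T)=\min_j(T/|p_{ij}|)^{1/j}$ and $\Theta(T)=X_1X_2X_3/T$. Then $\log\Theta$ is a concave function of $\log T$. Its slope is $\chi(j_1,j_2,j_3)$, where the $j_i$ realize the minima. The initial slope is positive, since otherwise the origin is a degenerate critical point. Also $\Theta(U)=1/\Delta$.

Take the least $T$ with $\Theta(T)=1$ and dilate by $t_i=X_i(T)$. Then $\max_j|p_{ij}|=1$ for each $i$, so a limit point has some type $\m$. If $\chi(\m)\le0$, the slope at a fixed large $T$ is eventually nonpositive. Concavity then bounds $\Theta$, contrary to $\Delta\to0$. Finally $\m\ne\n$, because $\Delta$ is locally bounded below on polynomials of an affine type. \eop

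Lemmas \ref{symb} and \ref{newton} imply b). To prove c), let $Z$ be the compact set of all these limit points. Suppose that $G\in Z$ lies in a chart of $G_1$, and that $F$ is close to $G$ and has symbol $(w,g)$ in a chart of $G$. Shrinking the roots of the $W_i$ moves $F$ arbitrarily close to $\rho(F)$ and changes neither symbol. So the symbol of $F$ at $G_1$ is $(ww',g_1)$, where $(w',g_1)$ is that of $\rho(F)$. Since $g=w'g_1$, the two symbols of $F$ are equivalent.

Cover $Z$ by finitely many open sets, each relatively compact in a chart. For small $\Delta$, a normalized polynomial lies in some of these sets, and its symbols in all of them are equivalent. Otherwise a limit point would contradict the preceding paragraph. Thus the equivalence class of the symbol is locally constant. On the standard polynomials of $(w,g)$ it is the class of $(w,g)$. \eop

\section{Moving one critical value}

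In \S\S\,\ref{flow} and \ref{cancel} the type is affine.

\subsection{The flow}\label{flow}
Let $S$ be the diameter of the set of complex critical values.

\begin{lemma}\label{spread}
We have $S\asymp\max(U,A^{1/\chi})$. Consider a sequence of Morse polynomials with $\Delta\to0$, each with a point of index $0$ or $3$. Along a subsequence, the values at this point and at four other critical points differ by $o(S)$.
\end{lemma}

\Pf Simple singularities are quasihomogeneous, so $S=0$ would make $F$ constant in the Jacobian algebra. But $x_ip_i'\equiv-\theta$, so the $\theta$-coordinate of $F$ is $-\chi\ne0$. This proves the estimate on each set $\{\Delta\ge\delta\}$, which is compact modulo dilations.

If $\Delta\to0$, pass to a chart by Lemma \ref{newton}. There $A$ and the central values are bounded, and $U\to\infty$. The largest far value has modulus $\asymp U$. Indeed, for $i$ realizing $U$, any limit of $\varphi_i(\varrho_ix)/U$ is a polynomial that vanishes at 0 and is not a monomial, so it has a nonzero critical value.

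A point of index 0 or 3 is central, and its limit has a semidefinite Hessian. If $m_1=1$, this forces $x_2=x_3=0$, and then $\partial_1G\ne0$. So all $m_i\ge2$, and there are at least five central points. \eop

Let $b$ be a nondegenerate real critical point, with value $u_b$ and Hessian determinant $H_b$. Write its idempotent $e_b$ in the Jacobian algebra as a combination of $1$, $x_i^j$ $(j<n_i)$ and $x_3p_3'$. The flow $\dot F=e_b$ changes $u_b$ at unit speed. It preserves the values and singularity types of all other critical points. We claim that
\begin{equation}\label{dA}
d\log A/du_b=-1/H_b
\end{equation}
(compare the residue computation in \cite[\S\,2.5]{IST}). Put $\bar x_i=(x_i+b_i)/2$ and $\delta_i=(p_i'(x_i)-p_i'(b_i))/(x_i-b_i)$. Cramer's rule gives
$$H_be_b\equiv2\bar x_1\bar x_2\bar x_3-\textstyle\sum\delta_i\bar x_i^2+\delta_1\delta_2\delta_3.$$
Give $x_i$ the weight $1/n_i$. The relations $x_ix_j\equiv-p_k'$ lower weights. Hence the products $x_ix_j$ and all monomials of weight less than 1, including those of $\delta_1\delta_2\delta_3$, have zero $\theta$-coordinate. The $\theta$-coordinate of the right side is therefore $\frac14+3\cdot\frac14=1$. (If $n_i=1$, the $i$th quarter comes from $x_ib_jb_k/4=-a_ix_i/4$.) Since $\theta\equiv-x_3p_3'$, we get (\ref{dA}).

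Call $(F,b)$ {\em general} if no three of the other critical values, counted with multiplicities, equal the same real number. This fails in codimension two.

Suppose that $u_b$ and $1/A$ stay bounded along a maximal half-trajectory of a general pair. By Lemma \ref{spread} the trajectory is precompact, and by \S\,\ref{aff} it converges. It ends in a {\em collision}, where $b$ merges into a point of class $A_2$ or $A_3$. If $F$ is Morse, the local model is $t^3+\lambda t$, or $\pm t^4+\lambda t^2$ with $b$ at $t=0$. So any real point absorbed by $b$ has index one less than $b$ if $u_b$ decreases, and one more if $u_b$ increases.

\begin{lemma}\label{core}
If a core of type other than $(1,1,1)$ has a point of index $1$, it has a point of index $0$. If it has a point of index $2$, it has one of index $3$.
\end{lemma}

\Pf Take a polynomial in the core with distinct critical values, and lower a point of index 1. By (\ref{dA}), $A$ decreases. On a core $\Delta$ is bounded below, so $S\asymp A^{1/\chi}$. Hence $u_b$ is bounded. As $\mu\ge3$, both $S$ and $A$ are bounded below. The trajectory therefore ends in an $A_2$ collision with a point of index 0. The second statement is symmetric. \eop

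\subsection{Cancelling extrema}\label{cancel}
Here the type is $(2,2,s)$ or $(2,3,s)$. Extrema of $f$ of the same kind have distinct $y$-coordinates, so they can be labelled consistently throughout a class.

\begin{proposition}\label{kill}
{\rm a)} If an extremum $b$ is not the only real critical point, then the class has an $A_2$ wall on which $b$ disappears.

{\rm b)} Let two Morse polynomials be joined by a path of polynomials of the same type. If the extrema of the first remain nondegenerate along it and become all the extrema of the second, then the polynomials are in the same class.
\end{proposition}

\Pf Start from a general pair. If $b$ is a minimum, raise it. Then $A$ increases. By the mountain pass theorem, which applies by \S\,\ref{aff}, $u_b$ stays below some other real critical value. If $b$ is a maximum, lower it. Then $A$ decreases. If $u_b\to-\infty$ or $A\to0$, then $\Delta\to0$, and the last statement of Lemma \ref{spread} gives a contradiction.

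In both cases the trajectory ends in a collision with one or two real saddles. Near the endpoint, the polynomials in which $b$ has disappeared form a connected set. Its class is locally constant in the initial pair, because nearby trajectories end in the same local model. General pairs form a connected set, so we obtain a class $\kappa_bg$ depending only on $b$ and the initial class $g$. Starting near any wall on which $b$ disappears, we see that this wall leads to $\kappa_bg$.

Let $b'$ be another extremum. Run its flow from a generic point of such a wall. The same estimates show that it ends either at two $A_2$ points or at an $A_3$ point that absorbs $b$, $b'$ and one saddle. In the first case the two cancellations commute. In the second, $\kappa_bg=\kappa_{b'}g$, with the surviving extrema identified. So $\kappa_b\kappa_{b'}=\kappa_{b'}\kappa_b$ whenever these are defined.

Make the path in b) generic, and mark the extrema that come from its initial point. At each Morse point of the path, cancel all unmarked extrema. This is possible, since each is accompanied by an extra saddle. The resulting class does not depend on the order, and so does not change at the walls. \eop

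\subsection{The two $J_{10}$ families}
Let $\Phi_1,\Phi_3$ be the versal families of \cite{V}. They consist of nondegenerate forms $f_\gamma$ of degree 6, where $\deg x=2$ and $\deg y=1$, plus nine lower terms. The modulus $\gamma$ runs over an interval. Near one end of this interval, a change of coordinates identifies them with the type $(2,3,6)$, where $a_3\to+0$ and $a_3\to-0$ respectively. The involution $f\mapsto-f(-x,y)$ acts on their components and exchanges $k$ and $l$.

\begin{lemma}\label{par}
A component of the set of Morse functions in $\Phi_i$ that has a minimum, or has a saddle and no maximum, contains a class of type $(2,3,6)$. If it is totally real and has a minimum, this class is unique.
\end{lemma}

\Pf The flows are defined as before. By the Euler--Jacobi formula, the global residue vanishes in degrees less than 6 but not on $\partial f/\partial\gamma$. So $d\gamma/du_b$ is a nonvanishing function of $\gamma$ divided by the Hessian $H_b$ of $f$. For $x^3+x^2y^2+a_3y^6$, computing the residue of $y^6$ gives $da_3/du_b=3a_3(4+27a_3)/H_b$. Thus lowering a minimum or raising a saddle moves $\gamma$ monotonically towards our end.

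Suppose that $\gamma$ stays in a compact interval. All critical points in $\Phi_i$ are simple or of class $J_{10}$, hence quasihomogeneous. By Euler's formula, $f$ is congruent to a combination of its lower terms with positive weights. So only $f_\gamma$ has all critical values zero, and bounded values imply bounded coefficients. If $u_b$ were unbounded, rescaling would give a limit with $f\equiv\pm e_b$. This is impossible, as $f$ has zero residue. So a general trajectory ends in a collision.

But $b$ cannot absorb a real point, because of the indices. It cannot absorb a non-real pair if all critical values are distinct, or if all critical points are real. This proves the first statement. For the second, push a general path joining two classes to our end. \eop

\section{Realization and uniqueness of cores}\label{scores}

\subsection{Laurent polynomials}\label{laur}
For type $(1,j,s)$, the critical points are the roots of an arbitrary polynomial $W$ of degree $j+s$ with $W(0)\ne0$ and zero coefficient at $y^j$. Let $c\ge1$. Write $W=\pm VV^*$, where $V=\sum v_my^m$ is monic with $M$ simple real roots and $V^*>0$. For fixed $V$, the admissible $V^*$ form a hyperplane section of an open convex cone.

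This section is nonempty. For $M=0$ take $1+y^{j+s}$. Otherwise choose $0\le i<c$ with $m=j-2i-1\in[0,M]$. The coefficient of $y^j$ in $Vy^{2i}(y-t)^2$ is $v_{m+1}t^2-2v_mt+v_{m-1}$. It takes both signs by Newton's inequality $v_m^2>v_{m-1}v_{m+1}$.

So the numbers of negative and positive roots determine the class, as stated in Theorem \ref{thT}. In type $(1,1,3)$ this gives
\begin{equation}\label{CLR}
C_i\mathsf r=L_iR_i\mathsf n.
\end{equation}

\subsection{Interpolation}\label{inter}
Fix $a$, $p$, and points $(x_i,y_i)$ with distinct $y_i$ at which $f_x=0\ne f_{xx}$. The polynomials $q$ of given degree and sign that make these points nondegenerate extrema form a convex set. It is nonempty if some $q_0$ of this degree and sign has nondegenerate extrema of the required kinds at the $y_i$. Indeed, solve $f_y(x_i,y_i)=0$ by interpolation and add a large multiple of $q_0$.

If such $q_0$ exist over a connected set of data, then the polynomials with these marked extrema form a connected set, and Proposition \ref{kill} applies. For $\deg p=2$, the data are restricted only by the signs of $y_i^2+a_2$. For $\deg p=3$, the data with a given order of the $y_i$ are connected, since decreasing $p'(0)$ preserves their existence and makes any $y_i$ admissible.

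\begin{lemma}\label{bez}
Let $l\ge1$. Consider an affine type $(2,2,s)$ with $a_2<0$, or $(2,3,s)$ with $l\le2$. A polynomial with at least $l$ nondegenerate maxima exists only if $s\ge2l+2-\nu$. In that case there is exactly one class with passport $(0,l)$.
\end{lemma}

\Pf Pass a curve $x=\xi(y)$, $\deg\xi<l$, through $l$ maxima. Then $f(\xi(y),y)$ has degree at least $2l$, with negative leading coefficient in case of equality. But $f(\xi(y),y)-q$ has degree at most $2l$ and a nonnegative coefficient at $y^{2l}$. So either $s>2l$, or $s=2l$ and $\nu=2$. Since $s\equiv\nu\pmod2$, this is the stated inequality. When it holds, $q_0$ exists for any $y_i$. \eop

It follows that a totally real affine class with passport $(0,l)$, $l\ge1$, is either $\mathsf d_l^{--}$ or has type $(2,3,l+1)$ with $l=3,4$. For fixed $l$ these types are incomparable, so all such classes are cores.

\subsection{Totally real classes}
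\begin{proposition}\label{free}
A totally real class has a unique expression.
\end{proposition}

\Pf Use induction on the type. By Proposition \ref{glue}\,c), it suffices to join two standard polynomials of the class through polynomials with small $\Delta$. For $\chi\le0$ there is nothing to prove. For type $(1,1,2)$ with given signs, only one of $L_3,R_3$ has a real core.

So let the class be affine and not a core, with $\mu\ge4$. By symmetry we may assume that it has no point of index 0. It has a point $b$ of index 1. Indeed, if it has maxima this was just shown, and otherwise its cores are $\mathsf r$ by Lemma \ref{core}.

Join the two polynomials by a path of general pairs $(F,b)$, and put
$$E=\max_{b'\ne b}u_{b'}-\min_{b'}u_{b'}>0.$$
When $b$ is lowered, $A/E^\chi$ strictly decreases. It tends to zero, since otherwise $b$ would collide with a point of index 0. As $E\le S$, small $A/E^\chi$ implies small $\Delta$.

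At the ends of the path, $A/E^\chi$ is already as small as we wish. Indeed, the first far point on a half-axis has value $\asymp-U$ if its index is 1, and $\asymp U$ otherwise, so $E\asymp U$. It remains to push the path along the flow until $A/E^\chi$ is small. \eop

\subsection{Proof of Theorem \ref{thT}, part 1}
By Lemma \ref{core}, a core other than $\mathsf r$ either has no real critical points or, up to symmetry, has passport $(0,l)$ with $l\ge1$.

For given type and signs there is at most one class without real critical points, by \S\,\ref{laur} and Proposition \ref{kill}. For type $(1,j,s)$, it requires $W$ to have even degree and extreme coefficients of equal signs. The count of saddles requires $a_2>0$, $\nu=1$ for type $(2,2,s)$, and $\nu=0$ for type $(2,3,s)$. All these cases are realized by applying letters $C_i$ to $\mathsf n$ or $\mathsf o$.

The classes of Lemma \ref{bez} with $s=2l+2-\nu$ are $\mathsf d_l^\eta$ and $\mathsf e_l^\eta$, $l\le2$ in the latter case. By uniqueness, the other classes of that lemma are obtained from them by letters $C_3$.

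There remain type $(2,3,4)$ with $\nu=2$, $l=3$, and type $(2,3,5)$ with $l=3,4$. For $l=3,4$, let $N_l$ be the number of totally real cores of type $(2,3,l+1)$ with given admissible signs. By Proposition \ref{free}, the totally real classes of type $(2,3,6)$ with $\nu=0$ and $l\ge1$ are
\begin{itemize}
\item the classes $R_2L_3^iR_3^j\mathsf d_l^{--}$ with $i,j$ odd and $i+j=6-2l$;
\item $N_3$ classes with $l=3$ and $2N_4$ classes with $l=4$.
\end{itemize}
So the passports $(4,1)$, $(3,2)$, $(2,3)$, $(1,4)$ occur $2$, $1$, $N_3$, $2N_4$ times. By Lemma \ref{par} the same holds in $\Phi_1$, where $k$ and $l$ can be exchanged. Hence $N_3=N_4=1$.

Finally, let $X$ be the manifold of polynomials (\ref{f}) with cubic $p$, $\deg q\le5$, and three marked nondegenerate maxima. We show that it is connected. Substitutions $x\mapsto x+\beta y+\beta'$, $y\mapsto y+\beta''$ retract onto $X$ the analogous space of all polynomials with principal part $x^3+x^2y^2$. In that space, fixing the three maxima gives a convex set.

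Let $x=\tau y^2+\dots$ be the parabola through these points. Restriction of $f$ to it shows that $\tau^3+\tau^2<0$, that is, $\tau<-1$. Conversely, let $\tau<-1$, $v=x-\tau y^2-\dots$, and $\omega=\prod(y-y_i)$. For large $N$ the convex set contains
$$v^3+\big((3\tau+1)y^2-N\big)v^2+(3\tau^2+2\tau)y\omega v+(\tau^3+\tau^2)\omega^2.$$
Thus $X$ is connected.

The smooth hypersurface $\{\deg q\le4\}$ in $X$ has type $(2,3,4)$. All its Morse polynomials are totally real, so by versality it contains no others. It is therefore the connected class $\mathsf e_3^{--}$, and each of its two sides is connected. Proposition \ref{kill} now gives exactly one class $\mathsf e_3^\eta$ on each side.

None of the listed classes is obtained from another by a nontrivial word, as comparison of types and passports shows. So all are cores. \eop

\section{Proof of Theorems \ref{thJ} and \ref{thT}}\label{srel}

We treat the types $(2,2,s)$ and $(2,3,r)$ for all $s$ and $r$. For $r\le5$ this completes part 2 of Theorem \ref{thT}.

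\subsection{Type $(2,2,s)$ with $a_2<0$ and $c\ge1$}\label{neg}
Minima satisfy $y^2+a_2>0$, so $k_\pm$ are invariants. By (\ref{CLR}), choose an expression whose core is not $\mathsf r$. Write the class as $L_3^iR_3^jg$, where $g$ has no minima and the first letter on each nonempty side is a minimum. Then $k_\pm$ and $\eta$ determine $i$, $j$, and the type and signs of $g$. By Lemma \ref{bez}, or by Proposition \ref{kill} if $l=0$, these data and $l$ determine $g$.

\subsection{The case $l=0$, $c\le1$}
There are $6r$ words in the letters $L_i,R_i$ leading from $(1,1,1)$ to $(2,3,r)$. For given final signs, half of them have the core $\mathsf r$. This gives $3r$ totally real classes.

Let $c=1$. By (\ref{CLR}) it suffices to consider expressions $w\mathsf n$. On each axis the far points form a chain with alternating indices, and $w$ records the position of the origin in this chain. The parity of the number of letters $R_i$ is fixed by the signs. So symmetries change $\iota$ only by a constant depending on the type and signs.

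We check that $\iota$ is an invariant of affine classes. For type $(1,j,s)$ it is, up to such a constant, the parity of the number of points of index 1 with $y<0$. In \S\,\ref{neg} it is the parity of $k_-$.

In the remaining cases $2k=s+2-\nu$. Let $x=\xi(y)$, $\deg\xi<k$, pass through the minima. The coefficient of $y^{k-1}$ in $\xi$ is
$$I=\sum_ix_i\Big/\prod_{j\ne i}(y_i-y_j).$$
If $I=0$, then $f(\xi(y),y)-q$ has degree less than $2k$; here we use $k\le3$ when $p$ is cubic. Also either $s<2k$, or $s=2k$ and $a_3<0$. So $f(\xi(y),y)$ cannot have $k$ minima, and hence $I\ne0$. For $F_t$, the single minimum on the $x$-axis contributes a term of order $t^{k-2}$, and the others contribute $O(t^k)$. Thus $\operatorname{sgn}I=(-1)^{k-1+\iota}$.

A move does not change the indices of the outer letters, and is trivial if its affine part is totally real. So $\iota$ is invariant for all types.

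For the converse, consider type $(1,2,2)$ with given signs. It has two expressions $w\mathsf n$, related by switching both letters. If the letters have equal indices, then $a_2a_3>0$, and their points lie on different branches of $x_2x_3=-a_1$. By \S\,\ref{laur} the two classes coincide. So the origin may jump simultaneously over two neighboring points of equal index on different axes.

In type $(2,3,r)$, or $(2,2,s)$ with $a_2>0$, the first axis carries a single saddle, whose side is determined by the other positions. Hence on the other two axes the origin can jump over saddles freely and over minima in pairs. Using the minimum of the second axis, bring the origin to the left end of the third chain. Only the side of this minimum remains to be chosen. This gives exactly two classes.

\subsection{The case $l=0$, $c\ge2$}
For the affine types $(2,3,s)$, and $(2,2,s)$ with $a_2>0$, we have $s\ge2k+\nu$. By \S\,\ref{inter}, each passport with a nonnegative number of saddles has exactly one class. In particular, a class of type $(2,3,s)$ with a real critical point equals $L_2g'$, where $g'$ has type $(2,2,s)$ and $a_2>0$.

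Take a class of type $(2,3,r)$ with a real critical point. Apply to its core all letters of the first two axes. Then apply at most two letters $C_3$ if the core is $\mathsf r$ or $\mathsf n$, and at most one real letter if it is $\mathsf o$. In this way we obtain an affine class with $c\ge2$ and a real critical point. Hence the whole class is $L_2g''$ with $g''$ of type $(2,2,r)$, and it is determined by its passport.

A class without real critical points is a uniquely determined word in $C_2,C_3$ applied to the core $\mathsf o$ of type $(2,1,2)$.

\subsection{The case $l\ge1$}
An expression of type $(2,3,r)$ with core $\mathsf d_l^\eta$ contains $R_2$, which is a minimum. By \S\,\ref{neg} and Proposition \ref{free}, for given $l$ its class $[k_-,k_+]$ depends only on the numbers of minima on the two $y$-half-axes. Here $k_-+k_+=k-1$.

A side with final sign plus and no minima must have sign plus in the core, and each such sign costs one non-real pair. There are no other restrictions. So exactly $d$ pairs $[k_-,k_+]$ occur.

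Similarly, a word on a core $\mathsf e$ is determined by its numbers of minima on the two sides. Such a number must be positive if the sign on that side changes from minus to plus. So there are $d'$ words on $\mathsf e_3^{--}$. If $c\ge4-l$, there are $2k+\nu$ words on the two cores of type $(2,3,5)$ together.

These words on $\mathsf e_3^{--}$ and on cores of type $(2,3,5)$ admit no moves, since each of their affine parts is totally real or a core. For words on $\mathsf d_l^\eta$ with $l\ge3$, all moves take place in types $(2,2,s)$ and preserve $k_\pm$. This gives all entries of the table with $l\ge3$ or $c=0$, and the term $2k+\nu$ for $l=2$.

Let now $l\le2$ and $c\ge1$. We show that all remaining expressions with a given passport define one class. Whenever the resulting type is affine, we have
\begin{equation}\label{rel}
R_3\,\mathsf e_l^{(\eta_-,+)}=C_3\,\mathsf e_l^{(\eta_-,-)},\qquad
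R_3\,\mathsf e_l^{(\eta_-,-)}=R_2\,\mathsf d_l^{(\eta_-,+)},
\end{equation}
and the mirror relations for $L_3$. The first follows from Lemma \ref{bez}.

In the second, both sides have passport $(1,l)$. By \S\,\ref{inter}, the polynomials with $l$ marked maxima and a marked minimum to the right of them form a connected set. The left side meets this set. For the right side, move the marked maxima of $\mathsf d_l^\eta$ into the half-plane $y<0$, and apply the construction $F_t$ for $R_2$ along this path. The new minimum has $y\to0$, so we reach the same set. Proposition \ref{kill} proves the relation.

By the first relation, we may assume that a word on $\mathsf e_1^\eta$ starts with a minimum on each nonempty side. For $\mathsf e_2^{--}$ this is automatic. If $k=0$, only $C_3^j\mathsf e_l^\eta$ remains. For $r\ge4$ it exists always if $l=1$, and exactly when $\nu=2$ if $l=2$.

If $k\ge1$, the second relation turns each expression into some $[k_-,k_+]$. For $0<i<k$, take the word on $\mathsf e_l^{--}$ with $i$ minima on the left and $k-i$ on the right. Applying (\ref{rel}) on either side gives $[i-1,k-i]=[i,k-i-1]$. So all these classes coincide, and the table is proved.

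It remains to sum it, using $r=2h-4+\nu$. The terms $2k+\nu$ give $3(h-3)(h-4+\nu)$. The other terms with $l\le2$ give $11h-22+5\nu$, plus 1 if $\nu=2$. The terms $d'$ give $\binom{h-3+\nu}2$. The terms $d$ with $l\ge3$ give $\binom{h-1}3-(2-\nu)(h-3)$. Their sum is the number in Theorem \ref{thJ}. \eop

\subsection{The numbers 59 and 56}\label{back}
We now recover the count of \cite{V}. By symmetry assume $k\ge l$. Lemma \ref{par} and the table for $r=6$ give the exact numbers of totally real components. For $l=0,1,2$ they are $18,2,1$ in $\Phi_1$ and $18,3,2$ in $\Phi_3$. For $l=0$, $c=1$ they give at most two components, and two are distinguished by elementary invariants in \cite[\S\S\,5.2, 6.2]{V}. Every other passport with a real critical point has one component.

If there are no real critical points, write $f=x^3/3-P(y)x+Q(y)$. The functions $Q'\pm P'\sqrt P$ do not vanish on $\{P\ge0\}$. Their behavior at infinity excludes $P>0$ on all of $\R$. They agree at the zeros of $P$, so $Q'^2>PP'^2$ on $\{P\ge0\}$. Thus we may multiply $P$ by a small $\varepsilon>0$, deform it linearly to $-\varepsilon(1+y^4)$, and then contract $Q$ to zero. So this passport also has one component.

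There are 21 passports in $\Phi_1$ and 15 in $\Phi_3$. The totals are $21+2(17+1+1)=59$ and $15+2(17+2+1)+1=56$.

\section{Problems}

1. Extend Theorem \ref{thT} to the real forms $z(x^2+y^2)+\operatorname{Re}(x+iy)^p\pm z^r$.

2. Find the number of local classes of a $J_{10}$ singularity for every value of its modulus.

\end{document}
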